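\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newcommand{\bbB}{\mathbb B}\newcommand{\bbE}{\mathbb E}\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calE}{\mathcal E}\newcommand{\calG}{\mathcal G}\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}\newcommand{\calT}{\mathcal T}\newcommand{\calZ}{\mathcal Z}
\newcommand{\sfP}{\mathsf P}\newcommand{\sfS}{\mathsf S}\newcommand{\sfW}{\mathsf W}
\newcommand{\sfm}{\mathsf m}\newcommand{\bb}{\mathbf b}\newcommand{\one}{\mathbf 1}
\newcommand{\taub}{\tau_\beta}\newcommand{\dH}{\mathsf d_{\mathsf H}}
\DeclareMathOperator{\curl}{curl}\DeclareMathOperator{\sign}{sign}
\newcommand{\step}[1]{\smallskip\noindent\textsc{Step}~#1}

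\begin{document}

\title[A short proof of facet formation]{A Short Proof of Facet Formation\\
for an Effective Model of Crystal Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ioffe and Shlosman considered a low temperature solid-on-solid surface between two
Bernoulli fields, conditioned on an excess of particles. They proved that it grows
through an infinite sequence of first order transitions, each creating one macroscopic
monolayer, and that its level lines converge to an optimal stack of loops. We give a
short proof of this theorem. Ginibre's inequality decouples the cells of a mesoscopic
grid, and a cluster swap decouples the level lines inside a cell. No cluster expansion,
skeleton calculus or Ornstein--Zernike theory is used. The proof works for every
inverse temperature $\beta\ge10$ and all bulk densities.
\end{abstract}
\maketitle

\section{Introduction}

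A three dimensional crystal at low temperature has flat facets. The Wulff construction
\cite{B99,CP00} describes the crystal on the scale of its diameter, so it does not see
how a facet acquires a new atomic layer. To study this question, Ioffe and Shlosman
replaced the facet by a solid-on-solid (SOS) surface, and the phases on its two sides by
Bernoulli fields. They treated the first two layers in \cite{IS08} and any number of
layers in \cite{IS}. As particles are added, macroscopic monolayers appear one at a
time, and their boundaries converge to the solution of an isoperimetric problem.

The difficulty is that these boundaries run along each other and along the sides of the
box. They interact through the thermal fluctuations of the surface, and an attraction
could lower their surface tension. In \cite{IS} this is excluded by a cluster expansion,
the skeleton calculus of \cite{DKS}, an edge colouring which reduces the problem to pairs
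of lines, and the Ornstein--Zernike and random walk estimates of \cite{IST15}. We know of
no other proof. The same difficulty arises for the SOS surface above a wall
\cite{CLMST,CHKS}, where monotonicity is used to isolate one line, which is then studied
by polymer methods.

In the present paper the interaction is never estimated. We cut the box into cells along
a grid which the long level lines rarely cross. By Ginibre's inequality, cutting can only
increase the weight of these lines, and this also disposes of the sides of the box.
Inside a cell, a cluster swap between two copies of the surface bounds the weight of many
lines by a product of weights of single lines. Together these give the sharp large
deviation upper bound. The matching lower bound comes from Ginibre's inequality again,
and one Peierls estimate turns convergence in $L^1$ into convergence of the level lines.

Several of the ideas are borrowed. The closest precedents for our decoupling bound are
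due to Bricmont, El Mellouki and Fr\"ohlich \cite[Appendix~1]{BMF86} and to Caputo,
Martinelli and Toninelli \cite{CMT}. The latter deduce from the FKG inequality that a
staircase of steps costs at least as much as its steps taken separately. We need
arbitrary boundary values, with steps of both signs, and use the cluster swap of
Sheffield \cite{She}. Applying Ginibre's inequality to the spin model dual to a height
function is a known device; see \cite{vEL,DL}. The way we compare weights in different
domains follows the treatment of Ising contours by Pfister and Velenik \cite{PV}. The
choice of a cheap cut and the compactness argument come from the $L^1$ theory
\cite{B99,CP00}, and the last step imitates the density estimates for almost minimal
boundaries. Wulff plaquettes are due to Schonmann and Shlosman \cite{SS}. The two types
of optimal stacks, and the use of joint convexity in Lemma~\ref{lem:coex}, are from
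\cite{IS}.

No result of \cite{IS,IS08,IST15,DKS} is assumed. Apart from textbook probability, we
quote Ginibre's inequality, Minkowski's inequality for convex bodies, and standard facts
on planar functions of bounded variation. Each is stated where it is used.

\section{The Model and the Results}

\subsection{The model}
Let $N$ be even, and put $\bbB_1=[-1,1]^2$, $B_N=N\bbB_1\cap\bbZ^2$ and
\[
\Lambda_N=B_N\times\{-\tfrac{N+1}2,-\tfrac{N-1}2,\dots,\tfrac{N+1}2\}.
\]
An interface is a function $h:\bbZ^2\to\bbZ$ with $|h|\le N/2$ which vanishes on
$\partial B_N$ and outside $B_N$. Its probability is proportional to
\begin{equation}\label{eq:sos}
\exp\Big(-\beta\sum_{x\sim y}|h(x)-h(y)|\Big).
\end{equation}
Fix $0<p_v<p_s<1$. Given $h$, the sites of $\Lambda_N$ are occupied independently, with
probability $p_s$ below the interface and $p_v$ above it. Let $\Xi_N$ be the number of
occupied sites. For $A\ge0$ we study
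\[
\bbP^A_{N}=\bbP\big(\,\cdot\mid \Xi_N\ge\bbE\,\Xi_N+AN^2\big).
\]

We regard $h$ as constant on the unit squares centred at the sites, and write
$\alpha(h)=\int h$. The boundary of each set $\{h\ge k\}$ consists of edges of the dual
lattice $\bbZ^2_*$. The south-west splitting rule \cite{DKS} cuts it into closed paths
which repeat no edge. These are the \emph{contours}, or level lines, of $h$; they are
counted with multiplicity. We orient them so that $\{h\ge k\}$ is on the left, and call
the counterclockwise ones positive. Then
$h=\sum_\gamma\sign(\gamma)\one_{\mathring\gamma}$, any two interiors $\mathring\gamma$
are nested or disjoint, and two contours traverse a common edge in the same direction.
A contour is \emph{large} if its length $|\gamma|$ is at least $\log N$, and
\emph{small} otherwise.

\subsection{Heuristics and statement of the main result}
Put
\begin{gather*}
\Delta=p_s-p_v,\qquad R=2p_s(1-p_s)+2p_v(1-p_v),\\
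D=\frac R{\Delta^2},\qquad \delta=\frac A\Delta,\qquad g(a)=\frac{(\delta-a)_+^2}{2D}.
\end{gather*}
An interface with $\alpha(h)=aN^2$ brings in $\Delta aN^2$ extra particles on average.
The bulk has variance about $RN^3$, and supplies the remaining particles with probability
about $e^{-Ng(a)}$.

The cost of the interface is measured by the surface tension $\taub$ of a level line, a
norm on $\bbR^2$ defined in Subsection~\ref{sub:st}. A \emph{loop} is a rectifiable
Jordan curve $\gamma\subset\bbB_1$, and its tension is
$\taub(\gamma)=\int_\gamma\taub(\mathfrak n_s)\,ds$. Let $\taub(a)$ be the least total
tension of a finite family of loops whose interiors are pairwise nested or disjoint and
have total area $a$. One is led to the problem
\begin{equation}\label{eq:VP}\tag{VP}
\calE^*=\min_{a\ge0}\Big\{\taub(a)+\frac{(\delta-a)^2}{2D}\Big\}.
\end{equation}

\begin{bigthm}\label{thm:A}
Let $\beta\ge10$ and $0<p_v<p_s<1$. There are numbers $0<A_1<A_2<\cdots$, tending to
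infinity, and $0<a_1^-<a_1^+<a_2^-<a_2^+<\cdots$ with the following properties.

\noindent{\bf A1.} If $A\in[0,A_1)$, the only minimizer of \eqref{eq:VP} is $a^*=0$,
which corresponds to the empty stack. If $A\in(A_\ell,A_{\ell+1})$, then \eqref{eq:VP}
has a unique minimizer $a^*$, and $a^*\in(a_\ell^-,a_\ell^+)$. It corresponds to a stack
of exactly $\ell$ loops,
$\mathring\gamma^*_\ell\subseteq\dots\subseteq\mathring\gamma^*_1$, which is unique up to
shifts of $\gamma_\ell^*$ within $\bbB_1$.

\noindent{\bf A2.} The following holds with $\bbP_N^A$-probability tending to one. If
$A\in[0,A_1)$, there is no large contour. If $A\in(A_\ell,A_{\ell+1})$, there are exactly
$\ell$ large contours $\Gamma_1,\dots,\Gamma_\ell$. They are positive and nested, and for
any fixed $\epsilon>0$ their Hausdorff distances to the optimal stack satisfy
\[
\sum_{k=1}^{\ell-1}\dH\Big(\frac1N\Gamma_k,\gamma_k^*\Big)
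+\min_{x:\,x+\gamma_\ell^*\subset\bbB_1}\dH\Big(\frac1N\Gamma_\ell,x+\gamma_\ell^*\Big)
<\epsilon .
\]
\end{bigthm}

This is the main theorem of \cite{IS} in a slightly stronger form. There $\beta$ is
sufficiently large, $p_v$ and $1-p_s$ decay at most exponentially in $\beta$, and the
threshold for large contours is a small multiple of $N$. Since the loops $\gamma_k^*$
have positive diameter, {\bf A2} holds with that threshold as well.

\subsection{Structure of the paper}
Section~\ref{sec:var} proves {\bf A1}. Section~\ref{sec:lines} contains the a priori
estimates on level lines. Section~\ref{sec:proofs} proves {\bf A2}, using a decoupling
bound, Theorem~\ref{thm:B}, whose proof is in Section~\ref{sec:swap}. The Appendix checks
that our $\taub$ is the surface tension of \cite{IS}.

\subsection{Some notation}
We write $t=e^{-\beta}$. Constants $C$ and error terms $O(\cdot)$, $o(\cdot)$ may depend
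on all parameters that are fixed before $N\to\infty$, but not on the configuration. All
estimates are meant for large $N$.

\section{The variational problem}\label{sec:var}

In this section $\taub$ may be any norm which has the symmetries of $\bbZ^2$ and
satisfies
\begin{equation}\label{eq:round}
\taub(1,1)<2\taub(1,0).
\end{equation}
We rescale by setting $\tau=\taub/\taub(1,0)$ and $\sigma=D\taub(1,0)$.

\subsection{Wulff shapes and Wulff plaquettes}
The convex body $\sfW=\{p:p\cdot x\le\tau(x)\text{ for all }x\}$ is inscribed in
$\bbB_1$, and by \eqref{eq:round} it misses the corners. So its area $w$ is less than
$4$; put $c=4-w$. For $0\le r\le1$, the \emph{Wulff shape} and the \emph{Wulff plaquette}
of radius $r$ are $r\sfW$ and $\sfP_r=r\sfW+(1-r)\bbB_1$. Their areas are $wr^2$ and
$4-cr^2$, and their boundaries have tensions $2wr$ and $8-2cr$.

These bodies form a nested family $\sfS_b$, indexed by the area $b\in[0,4]$. Let $r_b$ be
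the radius of $\sfS_b$, and let
\[
f(b)=\tau(\partial\sfS_b)=
\begin{cases}2\sqrt{wb},& b\le w,\\ 8-2\sqrt{c(4-b)},& b\ge w.\end{cases}
\]
Then $f'(b)=1/r_b$ on $(0,4)$. The function $f$ is strictly increasing, strictly concave
on $[0,w]$, and convex on $[w,4]$.

\begin{lemma}\label{lem:iso}
A loop $\gamma$ of area $b$ has $\tau(\gamma)\ge f(b)$, with equality only if it bounds a
translate of $\sfS_b$.
\end{lemma}

\begin{proof}
Taking the convex hull of a non-convex loop increases its area and does not increase its
tension. So we may assume that $\gamma$ is convex, and that $b<4$. Let $s$ be the support
function of $\sfS_b$. Minkowski's inequality \cite[Theorem~7.2.1]{Sch} states that a
convex loop with the same area as $\sfS_b$ satisfies
$\int_\gamma s(\mathfrak n)\ge\int_{\partial\sfS_b}s(\mathfrak n)$, with equality only
for translates of $\partial\sfS_b$. If $b\le w$, then $s=r_b\tau$ and we are done. If
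$b>w$, then $s=r_b\tau+(1-r_b)|\cdot|_1$. The $\ell^1$-length of a convex loop in
$\bbB_1$ is at most $8$, and that of $\partial\sfS_b$ equals $8$. The claim follows
again.
\end{proof}

\subsection{Optimal stacks}
By Lemma~\ref{lem:iso}, and because the $\sfS_b$ are nested, \eqref{eq:VP} amounts to
minimizing the energy
\begin{equation}\label{eq:E}
\sum_if(b_i)+\frac{(\delta-a)^2}{2\sigma},\qquad a=\sum_ib_i,
\end{equation}
over families $\bb$ of \emph{layers} $b_i\in(0,4]$. We call the first term the cost, and
we allow countable families. A family with $a>\delta$ is improved by shrinking it to area
$\delta$. In particular, the minimizers do not change if $(\delta-a)^2$ is replaced by
$(\delta-a)_+^2$. A family is also improved by merging several layers of total area at
most $w$ into one. Hence only families with at most $2\delta/w+1$ layers matter, and
minimizers exist. Put $w_\ell=4-c\ell=\ell w-4(\ell-1)$.

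\begin{lemma}\label{lem:types}
In a minimizer with $\ell\ge1$ layers and area $a$, all layers have the same radius $r$,
and
\begin{equation}\label{eq:EL}
1/r=(\delta-a)/\sigma .
\end{equation}
The minimizer is of one of two types.

\emph{Type 1:} $\ell-1$ plaquettes and one Wulff shape, with $r<1$. Here $w_\ell>0$ and
$a=4(\ell-1)+w_\ell r^2<\ell w$.

\emph{Type 2:} $\ell$ plaquettes. Here $a=\ell(4-cr^2)\ge\ell w$.

\noindent In particular, $\ell$ and $a$ determine the minimizer and its radius
$r=r_\ell(a)$.
\end{lemma}

\begin{proof}
No layer equals $4$, because $f'(4-)=\infty$. Differentiating in $b_i$ gives
\eqref{eq:EL}. By strict concavity, at most one layer is smaller than $w$. If there is
such a layer, the area is $4(\ell-1)+w_\ell r^2$ and the cost is $8(\ell-1)+2w_\ell r$.
Suppose that $w_\ell\le0$. Then $\ell-1$ plaquettes of radius $\theta r$, where
$\theta^2=|w_\ell|/(c(\ell-1))<1$, have the same area. If $w_\ell<0$, they have the
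smaller cost $8(\ell-1)+2w_\ell r/\theta$. If $w_\ell=0$, they form a minimizer with
layers equal to $4$. Both cases are impossible.
\end{proof}

\begin{lemma}\label{lem:coex}
Suppose that two different minimizers for the same $\delta$ have $\ell\le\ell'$ layers
and areas $a,a'$. Then $\ell'=\ell+1$ and $a<a'$.
\end{lemma}

\begin{proof}
\textsc{Step}~1 ($\ell\ne\ell'$). The stacks of Lemma~\ref{lem:types} with $\ell$ layers
form a one-parameter family, indexed by the area. Along it the energy has derivative
$1/r_\ell(a)-(\delta-a)/\sigma$, where
\[
\frac1{r_\ell(a)}=\sqrt{\frac{w_\ell}{a-4(\ell-1)}}\quad(a\le\ell w),\qquad
\frac1{r_\ell(a)}=\sqrt{\frac{c\ell}{4\ell-a}}\quad(a\ge\ell w).
\]
The first branch decreases, the second increases, and both are strictly convex. So the
derivative is strictly convex and has at most two zeros. Two minimizers would give three
zeros, by \eqref{eq:EL} and Rolle's theorem.

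\step2 ($a<a'$). Otherwise $\ell\ge1$, and \eqref{eq:EL} gives $r'\le r$. Then each of
the $\ell'-1\ge\ell$ largest layers of the second minimizer is at least as large as every
layer of the first. This forces $a'>a$.

\step3 ($\ell'\le\ell+1$). Suppose that $\ell'\ge\ell+2$. Move the smallest layer $b$ of
the second minimizer to the first. The total cost is unchanged, and the areas become
$a+b$ and $a'-b$. If $a'-b>a$, both lie strictly between $a$ and $a'$, so the sum of the
two energies decreases. This is impossible, and therefore
\[
4\ell\ge a\ge a'-b\ge(\ell+1)w .
\]
Hence the first minimizer is of type 2. So is the second, because
$w_{\ell'}<w_{\ell+1}\le0$. Now a stack of $k$ equal plaquettes of total area $v$ has
energy $kf(v/k)+(\delta-v)^2/(2\sigma)$. On the cone $\{wk\le v\le4k\}$ the first term is
convex in $(k,v)$, and the second is strictly convex in $v$. So the point with $k=\ell+1$
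on the segment from $(\ell,a)$ to $(\ell',a')$ has strictly smaller energy, a
contradiction.
\end{proof}

\subsection{Proof of A1}
If $a,a'$ are optimal areas at $\delta<\delta'$, adding the two optimality inequalities
gives $a\le a'$. Also, for bounded $\delta$, minimizers have boundedly many layers, of
radius at least $\sigma/\delta$. So any sequence of minimizers at $\delta_n\to\delta$ has
a subsequence which converges, without loss of layers, to a minimizer at $\delta$.

Call $\delta$ critical if the minimizer is not unique. Near a non-critical value the
number of layers is constant. At a critical value there are, by Lemma~\ref{lem:coex},
exactly two minimizers, with $\ell$ and $\ell+1$ layers and areas $a<a'$. Since the
optimal area is monotone, all minimizers have $\ell$ layers just to the left of this
value, and $\ell+1$ layers just to its right. Thus critical values do not accumulate, and
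at each of them the number of layers increases by one.

For $\delta\le\sigma$ the minimizer is empty, by \eqref{eq:EL}. Adding a layer of area
$4$ cannot improve a minimizer, which gives $a\ge\delta-2\sigma-2$; so the number of
layers is unbounded. Hence the critical values form a sequence
$0<\delta_1<\delta_2<\cdots$ tending to infinity, with $\ell$ layers on
$(\delta_\ell,\delta_{\ell+1})$. On $[\delta_\ell,\delta_{\ell+1}]$ the area of the
$\ell$-layer minimizer is strictly increasing, since it determines
$\delta=a+\sigma/r_\ell(a)$. Let $a_\ell^-<a_\ell^+$ be its values at the end points, and
put $A_\ell=\Delta\delta_\ell$. Lemma~\ref{lem:coex} gives $a_\ell^+<a_{\ell+1}^-$.

By Lemma~\ref{lem:iso}, the optimal loops bound translates of the $\sfS_{b_i}$. A
plaquette cannot be moved within $\bbB_1$. A Wulff shape $x+r\sfW$ lies in $\bbB_1$
exactly when $x\in(1-r)\bbB_1$, and then it lies in $\sfP_r$. \qed

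\subsection{The variational problem for height functions}
From now on $A$ is fixed and different from every $A_\ell$. Let $\calM$ be the set of
height functions $\sum_k\one_{\mathring\gamma_k^*}$ of optimal stacks, with all allowed
shifts of the top loop.

For $K<\infty$, let $\calK$ be the set of integer-valued functions on $\bbR^2$ which
vanish outside $\bbB_1$ and have total variation at most $K$. Call a vector field
$\xi\in C^1_c(\bbR^2;\bbR^2)$ \emph{admissible} if $\xi(z)\cdot x\le\taub(x)$ for all $z$
and $x$. The total variation of $u$ in the norm $\taub$ is
\[
\calT(u)=\sup_{\xi\text{ admissible}}\int u\,\curl\xi .
\]
We use two standard facts. First, $\calK$ is compact in $L^1$ \cite[Theorem~3.23]{AFP}.
Second, every $u\in\calK$ can be written, with at most countably many loops $\gamma_i$,
as
\[
u=\sum_i\pm\one_{\mathring\gamma_i},\qquad\text{where}\quad
\calT(u)=\sum_i\taub(\gamma_i).
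\]
This is the coarea formula \cite[Theorem~3.40]{AFP}, combined with the decomposition of
the boundary of a planar set of finite perimeter into Jordan curves
\cite[Corollary~1]{ACMM}. Dropping the negative loops lowers $\calT(u)$ and does not
raise $g(\int u)$. So Lemma~\ref{lem:iso} and our solution of \eqref{eq:E} give
\begin{equation}\label{eq:strict}
\calT(u)+g\Big(\int u\Big)>\calE^*\qquad\text{for all }u\in\calK\setminus\calM .
\end{equation}

\section{Low temperature level lines}\label{sec:lines}

\subsection{Bulk fluctuations}
Let $q_N(\alpha)$ be the probability of $\{\Xi_N\ge\bbE\,\Xi_N+AN^2\}$ when
$|\Lambda_N|/2+\alpha$ sites are solid and the others are vapour. It is non-decreasing in
$\alpha$, and we extend it by constants to all integers.

\begin{lemma}\label{lem:bulk}
Uniformly for $a=\alpha/N^2$ in a bounded set,
\[
C^{-1}N^{-1/2}e^{-Ng(a)}\le q_N(\alpha)\le Ce^{-Ng(a)} .
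\]
\end{lemma}

\begin{proof}
We have $q_N(\alpha)=\bbP(X\ge y)$, where $y=AN^2-\Delta\alpha$ and $X$ is a centred sum
of independent Bernoulli variables, of variance $RN^3+O(N^2)$. If $y\le0$, use the
central limit theorem. Otherwise put $\lambda=y/(RN^3)=O(1/N)$, so that
$\lambda y/2=Ng(a)$. Taylor's formula gives $\log\bbE e^{\lambda X}=\lambda y/2+O(1)$,
and the upper bound follows from Markov's inequality. Under the law tilted by
$e^{\lambda X}$, the sum has mean $y+O(N)$ and variance of order $N^3$. By the
Berry--Esseen theorem it lies in $[y,y+N]$ with probability at least $C^{-1}N^{-1/2}$.
On this interval $\lambda X=\lambda y+O(1)$, which gives the lower bound.
\end{proof}

\subsection{Flows and their weights}
A \emph{flow} $\phi$ is a finitely supported antisymmetric integer function on the
oriented edges of $\bbZ^2_*$. Its \emph{mass} is $|\phi|=\sum_e|\phi(e)|$, with each edge
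counted once, and its weight is $t^{|\phi|}$. A flow is \emph{closed} if its divergence
vanishes, and goes \emph{from $x$ to $y$} if its divergence is $\one_x-\one_y$. Every
lattice walk defines a flow. We put $\alpha(\phi)=\sum_e\phi(e)\int_ez_1\,dz_2$.

A flow is \emph{connected} if its support is. At most $32^n$ connected flows of mass $n$
contain a given vertex. Indeed, such a flow is determined by a walk which uses each edge
$2|\phi(e)|$ times, together with at most $n$ signs.

Let $E_N$ be the set of dual edges inside $N\bbB_1$. To a height function $h$ we associate
the flow $\phi(e)=h(\text{left of }e)-h(\text{right of }e)$, which is the sum of its
contours. If we drop the constraint $|h|\le N/2$, this is a bijection onto the closed
flows on $E_N$. It turns \eqref{eq:sos} into $t^{|\phi|}$, and $\alpha(h)$ into
$\alpha(\phi)$. Let $\mu$ be the probability measure on closed flows on $E_N$ with these
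weights, and put
\[
\nu(\phi)=\frac{\mu(\phi)\,q_N(\alpha(\phi))}{\calZ_N},\qquad
\calZ_N=\sum_\phi\mu(\phi)\,q_N(\alpha(\phi)).
\]
By Bayes' rule, the law of $h$ under $\bbP_N^A$ is $\nu(\,\cdot\mid|h|\le N/2)$.

\subsection{Irrelevance of small walls}
The \emph{walls} of $\phi$ are its restrictions to the connected components of its
support. Each wall is a closed flow, and each contour lies in one wall. Let $\Phi$ be the
sum of the walls of mass at least $\log N$, and let $h_\Phi$ be its height function. Fix
$K=g(0)+2$.

\begin{lemma}\label{lem:apriori}
With $\nu$-probability tending to one,
\begin{equation}\label{eq:apriori}
|\Phi|\le KN\qquad\text{and}\qquad|\alpha(\phi-\Phi)|\le N^{7/4}.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry $\calZ_N\ge q_N(0)/2$, so $\nu\le e^{(K-1)N}\mu$. Erasing walls shows that
distinct flows $\omega_1,\dots,\omega_k$ are all walls with $\mu$-probability at most
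$\prod_it^{|\omega_i|}$. Hence
\[
\mu\big(e^{|\Phi|}\big)\le\exp\Big(4N^2\sum_{n\ge\log N}(32e^{1-\beta})^n\Big)\le2,
\]
and $\mu(|\Phi|>KN)\le2e^{-KN}$. Next, condition on the walls up to sign. Under $\mu$ the
signs are independent and uniform. There are at most $4N^2$ walls, and those outside
$\Phi$ have $|\alpha|\le\log^2N$. By Hoeffding's inequality, the second bound fails with
$\mu$-probability at most $2\exp(-N^{3/2}/(8\log^4N))$.
\end{proof}

\subsection{Absence of intermediate and negative contours}
The following estimate will also exclude thin fingers and cracks.

\begin{lemma}\label{lem:peierls}
There is $\epsilon_0>0$ such that, with $\nu$-probability tending to one,
\begin{equation}\label{eq:peierls}
|\phi-\eta|>|\phi|-L/2
\end{equation}
for every closed walk $\eta$ in $E_N$ which has length $L\in[\log N,2KN]$ and satisfies
$\alpha(\eta)\le\epsilon_0NL$.
\end{lemma}

\begin{proof}
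If \eqref{eq:apriori} holds, then $|\alpha(\phi)|\le2KN^2$. Choose $\epsilon_0\le1$ with
$\epsilon_0|g'|\le1$ on $[-4K,4K]$. By Lemma~\ref{lem:bulk} and the monotonicity of
$q_N$,
\[
q_N(\alpha(\phi))\le CN^{1/2}e^Lq_N(\alpha(\phi-\eta)).
\]
The map $\phi\mapsto\phi-\eta$ is injective. So for a given $\eta$, the probability that
\eqref{eq:apriori} holds and \eqref{eq:peierls} fails is at most
$CN^{1/2}e^{L-\beta L/2}$. There are at most $4N^24^L$ walks of length $L$, and
$N^{5/2}\sum_{L\ge\log N}(4e^{1-\beta/2})^L\to0$ for $\beta\ge10$.
\end{proof}

Call $\phi$ \emph{regular} if the conclusions of Lemmas~\ref{lem:apriori}
and~\ref{lem:peierls} hold. A large contour $\gamma$ of a regular flow has
$|\gamma|\le KN$ and $|\phi-\gamma|=|\phi|-|\gamma|$. So it must satisfy
$\epsilon_0N|\gamma|<\alpha(\gamma)\le|\gamma|^2$, and therefore
\begin{equation}\label{eq:fat}
\text{every large contour is positive and has area greater than }\epsilon_0^2N^2 .
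\end{equation}
No small contour occurs $\lceil\log N\rceil$ times, as one sees by letting $\eta$ go
around it that many times. The small contours around a site are nested, so at most
$\log^2N$ of them are distinct. There are at most $K/\epsilon_0$ large contours. Hence
$|h|=O(\log^3N)$ for a regular flow. The condition $|h|\le N/2$ thus has
$\nu$-probability tending to one, and it suffices to prove {\bf A2} for $\nu$.

\section{Proofs}\label{sec:proofs}

\subsection{Surface tension}\label{sub:st}
For a finite set $E$ of dual edges, let $Z_E$ be the total weight of the closed flows on
$E$, and let $Z_E(x,y)$ be that of the flows from $x$ to $y$. For a set $S$ of vertices,
let $E\setminus S$ consist of the edges of $E$ which do not touch $S$. Put
\[
G_E(x,y)=\frac{Z_E(x,y)}{Z_E},\qquad\pi_E(S)=\frac{Z_{E\setminus S}}{Z_E}.
\]
In this notation a flow may stand for the set of vertices of its support.

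\begin{lemma}\label{lem:ginibre}
\emph{(i)} $G_E(x,y)$ is non-decreasing in $E$, and
$G_E(x,y)G_E(y,z)\le G_E(x,z)\le1$.

\emph{(ii)} $\pi_E(S)$ is non-increasing in $E$, and
$\pi_E(S\cup S')\ge\pi_E(S)\pi_E(S')$.
\end{lemma}

\begin{proof}
Consider the Poisson kernel
\[
P(\theta)=\sum_{k\in\bbZ}t^{|k|}e^{ik\theta}=\frac{1-t^2}{1+t^2-2t\cos\theta}
=(1-t^2)\exp\Big(2\sum_{k\ge1}\frac{t^k}k\cos k\theta\Big).
\]
Give angles $\theta_x$ at the vertices the weight
$\prod_{uv}P(\theta_u-\theta_v)^{J_{uv}}$, where $J_{uv}\ge0$, with respect to the uniform
probability measure. For $J=\one_E$, expanding in Fourier series shows that the partition
function is $Z_E$ and that $G_E(x,y)=\langle\cos(\theta_x-\theta_y)\rangle$.

Ginibre's inequality \cite{Gin} states the following. If the logarithm of the weight is a
constant plus a non-negative combination of functions $\cos(n\cdot\theta)$, with integer
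vectors $n$, then any two functions of this form have non-negative covariance. Hence
$\langle\cos(\theta_x-\theta_y)\rangle$ is non-decreasing in $J$. Also, the logarithm of
the partition function has non-negative mixed derivatives in $J$, so that
$Z_EZ_F\le Z_{E\cup F}Z_{E\cap F}$. For $E\subset E'$, the choice $F=E'\setminus S$ gives
$Z_EZ_{E'\setminus S}\le Z_{E'}Z_{E\setminus S}$. This is the monotonicity of $\pi_E$.
Since $\pi_E(S\cup S')=\pi_E(S)\pi_{E\setminus S}(S')$, part (ii) follows.

Finally, by rotation invariance we may fix $\theta_y=0$. Then
\[
G_E(x,z)=\langle\cos\theta_x\cos\theta_z\rangle+\langle\sin\theta_x\sin\theta_z\rangle .
\]
The first term is at least $G_E(x,y)G_E(y,z)$, by Ginibre's inequality. The second is
non-negative: each $P(\theta_u-\theta_v)$ is a power series with positive coefficients in
$\cos\theta_u\cos\theta_v+\sin\theta_u\sin\theta_v$, and every monomial in sines and
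cosines has a non-negative integral.
\end{proof}

Let $G(y-x)$ and $\pi(S)$ be the monotone limits of $G_E(x,y)$ and $\pi_E(S)$ as $E$
exhausts the lattice. They have all the lattice symmetries. Adding a shortest path to a
closed flow gives the first bound below. Removing a directed path from a flow gives the
second:
\begin{equation}\label{eq:crude}
t^{|x|_1}\le G(x)\le\sum_{\text{walks }\gamma:\,0\to x}t^{|\gamma|}.
\end{equation}
By subadditivity, $\taub(x)=-\lim_n\frac1n\log G(nx)$ exists and extends to a seminorm on
$\bbR^2$, with
\begin{equation}\label{eq:tau}
G(x)\le e^{-\taub(x)},\qquad G(x)=e^{-\taub(x)+o(|x|)} .
\end{equation}

Splitting off the component of a flow which contains its source and sink, we get
\begin{equation}\label{eq:conn}
G(y-x)=\sum_{\omega:\,x\to y\text{ connected}}t^{|\omega|}\pi(\omega).
\end{equation}
Since $\sum_{n>2k}(32t)^n\le t^k/2$, the lower bound in \eqref{eq:crude} shows that the
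flows with $|\omega|\le2|y-x|_1$ contribute at least half of this sum.

It remains to check that $\taub$ is a norm satisfying \eqref{eq:round}. For
$e^p=e^\beta-3$ we have $t(e^p+e^{-p}+2)<1$. So \eqref{eq:crude} implies that
$G(x)e^{p|x_1|}$ is bounded, and $\taub(x)\ge p|x_1|$. On the other hand,
$\pi(\{z\})\ge1-\sum_{n\ge1}(32t)^n\ge0.9$. Keeping only the up-right paths in
\eqref{eq:conn} gives $G(n,n)\ge\binom{2n}nt^{2n}(0.9)^{2n+1}$. Therefore
$\taub(1,1)\le2\log(e^\beta/1.8)<2p\le2\taub(1,0)$.

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
$\calZ_N\ge e^{-N\calE^*-o(N)}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bulk} and the monotonicity of $q_N$, it suffices to show that for every
$\kappa>0$,
\begin{equation}\label{eq:lower}
\mu\big(\alpha(\phi)\ge(a^*-\kappa)N^2\big)\ge e^{-N\taub(a^*)-o(N)} .
\end{equation}
For $a^*=0$ this follows from symmetry, so let $a^*>0$.

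\step1 (Pieces). Shrink the optimal loops slightly, and inscribe in them counterclockwise
polygons of total area greater than $a^*-\kappa/3$. Their total tension is at most
$\taub(a^*)$. Subdivide their sides into $n$ short segments, with $n$ independent of $N$.
Dilate by $N$ and round the end points to $\bbZ^2_*$, to obtain segments $[x_i,y_i]$.

Let $\omega_i$ be any connected flow from $x_i$ to $y_i$ of mass at most
$2|y_i-x_i|_1$. Replacing $[x_i,y_i]$ by $\omega_i$ changes $\int z_1\,dz_2$ by at most an
absolute constant times $|y_i-x_i|_1^2$. So if the subdivision is fine enough, then
$\alpha(\sum_i\omega_i)\ge(a^*-2\kappa/3)N^2$, and all the $\omega_i$ stay at a distance
of order $N$ from $\partial B_N$.

\step2 (Shifts). The pieces may overlap, so their sum need not determine them. Put
$m=\lfloor N^{2/3}\rfloor$, and shift the $\omega_i$ by independent uniform vectors
$v_i\in\{1,\dots,m\}^2$. Let $X$ be the set of vertices which belong to more than one
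shifted piece $\omega_i'$. The pieces have $O(N)$ vertices, so the mean of $|X|$ is
$O(N^2/m^2)=O(m)$. For each tuple $(\omega_i)$, fix shifts $v$ with $|X|=O(m)$.

Let $\chi_v$ be the sum of fixed shortest paths from $x_i$ to $x_i+v_i$ and from
$y_i+v_i$ to $y_i$. Let $S$ be the set of vertices of all the $\omega_i'$. For a closed
flow $\psi$ on $E_N\setminus S$ with $\alpha(\psi)\ge0$, put
\[
\phi=\chi_v+\sum_i\omega_i'+\psi .
\]
This flow is closed, and its mass is at most $\sum_i|\omega_i|+|\psi|+O(m)$. The shifts
and $\chi_v$ change $\alpha$ by $O(mN)$, so $\alpha(\phi)\ge(a^*-\kappa)N^2$.

\step3 (Counting). Suppose that we know $\phi$, $v$, $X$, and the values of each
$\omega_i'$ on the edges touching $X$. At a vertex of $\omega_i'$ outside $X$, this piece
agrees with $\phi-\chi_v$ on all four edges. Since $\omega_i'$ is connected, we can
recover it by exploring from $x_i+v_i$. So each $\phi$ arises from at most
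$e^{O(m\log N)}$ choices of $((\omega_i),\psi)$.

By symmetry, the flows $\psi$ have total weight at least $Z_{E_N\setminus S}/2$. By
Lemma~\ref{lem:ginibre}, $\pi_{E_N}(S)\ge\prod_i\pi(\omega_i)$. Hence the probability in
\eqref{eq:lower} is at least
\[
e^{-o(N)}\prod_i\sum_{\omega_i}t^{|\omega_i|}\pi(\omega_i)
\ge e^{-o(N)}\prod_i\tfrac12G(y_i-x_i),
\]
and \eqref{eq:tau} completes the proof.
\end{proof}

\subsection{The upper bound}
Let $Q$ be a rectangle of sites, and let $\partial Q$ be its boundary cycle. Call the
bonds of $Q$ which are not on this cycle \emph{inner}, and let $E_Q$ be the set of edges
dual to them. For $\zeta:\partial Q\to\bbZ$, define
\[
Z_Q(\zeta)=\sum_{h=\zeta\text{ on }\partial Q}\ \prod_{xy\text{ inner}}t^{|h(x)-h(y)|},
\qquad d(\zeta)=\sum_{e\in E_Q}\phi(e)\,\vec e .
\]
Here $\vec e$ is the unit vector along $e$, and $\phi$ is the flow of any extension $h$
of $\zeta$. The last sum telescopes along rows and columns, so it depends only on
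$\zeta$, and linearly. Let $n(\zeta)$ be the total variation of $\zeta$ along
$\partial Q$. This is the number of end points of level lines on $\partial Q$, and
$d(\zeta)$ is the total displacement of these lines.

\begin{bigthm}\label{thm:B}
For every $Q$ and every $\zeta$,
\[
Z_Q(\zeta)/Z_Q(0)\le2^{\,n(\zeta)^2}e^{-\taub(d(\zeta))} .
\]
\end{bigthm}

The proof is in Section~\ref{sec:swap}. Put $u_N(z)=h_\Phi(Nz)$. If $|\Phi|\le KN$, then
$u_N\in\calK$.

\begin{proposition}\label{prop:upper}
For every admissible $\xi$ and every $s\in\bbR$,
\[
\mu\Big(|\Phi|\le KN,\ \int u_N\curl\xi\ge s\Big)\le e^{-sN+o(N)} .
\]
\end{proposition}

\begin{proof}
\textsc{Step}~1 (A cheap grid). Put $m=\lfloor N^{2/3}\rfloor$. For $0\le j<m$, let the
grid $\calG_j\subset B_N$ consist of $\partial B_N$ and of the lines $z_1\equiv j$ and
$z_2\equiv j$ modulo $m$. It divides $B_N$ into rectangular cells $Q$. Each edge of $E_N$
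is dual to a bond of exactly one grid. So on the event in question there is a $j$ such
that the restriction $\zeta$ of $h_\Phi$ to $\calG_j$ has total variation at most
$M=KN/m$. The number of such pairs $(j,\zeta)$ is at most $m(CN^2)^M=e^{o(N)}$.

Write $\zeta_Q$ for the restriction of $\zeta$ to $\partial Q$. We apply Green's formula,
and then replace $\xi(\cdot/N)$ by a constant in each cell. This costs $O(m/N)$ per unit
of mass, and the edges across the grid contribute $O(M)$. Since $\xi$ is admissible,
\begin{equation}\label{eq:green}
sN\le\sum_e\Phi(e)\int_e\xi(z/N)\cdot dz\le\sum_Q\taub(d(\zeta_Q))+O(m).
\end{equation}

\step2 (Decoupling the cells). Fix $j$ and $\zeta$, and let $E'=\bigcup_QE_Q$ be the set
of edges which do not cross the grid. Let $\mathcal F$ be the set of closed flows on
$E_N$ whose height equals $\zeta$ on $\calG_j$ and whose walls all cross the grid. If
$h_\Phi=\zeta$ on $\calG_j$, then those walls of $\Phi$ which cross the grid add up to
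some $\Psi\in\mathcal F$, and $\phi-\Psi$ is a closed flow on $E_N\setminus\Psi$.
Therefore
\begin{align*}
\mu(h_\Phi=\zeta\text{ on }\calG_j)
&\le\sum_{\Psi\in\mathcal F}t^{|\Psi|}\pi_{E_N}(\Psi)\\
&\le\sum_{\Psi\in\mathcal F}t^{|\Psi|}\frac{Z_{E'\setminus\Psi}}{Z_{E'}}
\le\prod_Q\frac{Z_Q(\zeta_Q)}{Z_Q(0)} .
\end{align*}
The second inequality is Lemma~\ref{lem:ginibre}(ii). For the third, note that
$Z_{E'}=\prod_QZ_Q(0)$. Moreover, adding to $\Psi\in\mathcal F$ a closed flow on
$E'\setminus\Psi$ produces, exactly once, every height function which equals $\zeta$ on
the grid. We have dropped the weight of the bonds of the grid, which is at most one.

\step3. We have $\sum_Qn(\zeta_Q)\le2M$ and $M^2=O(N^{2/3})$. By Theorem~\ref{thm:B} and
\eqref{eq:green}, the last product is at most $2^{4M^2}e^{-sN+O(m)}$. It remains to sum
over $(j,\zeta)$.
\end{proof}

\subsection{Proof of A2}
\textsc{Step}~1 (Convergence in $L^1$). Let $u\in\calK\setminus\calM$. By
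\eqref{eq:strict} there is an admissible $\xi$ with
$\int u\curl\xi+g(\int u)>\calE^*$. Both terms are continuous in $L^1$. So on some
neighbourhood $O$ of $u$ they exceed numbers $s$ and $s'$ with $s+s'>\calE^*$. For a
regular flow, Lemma~\ref{lem:bulk} and \eqref{eq:apriori} give
$q_N(\alpha(\phi))\le e^{-Ng(\int u_N)+o(N)}$. By Propositions~\ref{prop:lower}
and~\ref{prop:upper},
\[
\nu(\phi\text{ is regular},\ u_N\in O)\le e^{-(s+s'-\calE^*)N+o(N)}\to0 .
\]
The functions of $\calK$ at distance at least $\rho>0$ from $\calM$ form a compact set,
which is covered by finitely many such neighbourhoods. Hence the $L^1$-distance from
$u_N$ to $\calM$ tends to zero in $\nu$-probability.

Since $\calM$ is compact, it now suffices to prove the conclusion of {\bf A2} along any
deterministic sequence of regular flows with $u_N\to\sum_{k=1}^\ell\one_{U_k}\in\calM$.
Here $U_1\supseteq\dots\supseteq U_\ell$ are convex bodies, and we put $U_k=\emptyset$
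for $k>\ell$.

\step2 (Generations). Order the large contours by inclusion, breaking ties between copies
of a contour. A contour is of generation $k$ if exactly $k-1$ large contours surround it.
Contours of the same generation are positive and have disjoint interiors, so they share
no edge. Let $NU_k^N$ be the union of their interiors. The small contours of $\Phi$ have
total area at most $KN\log N$. Hence $u_N-\sum_k\one_{U_k^N}\to0$ in $L^1$, and
$|U_k^N\triangle U_k|\to0$ uniformly in $k$. By \eqref{eq:fat}, eventually there is no
contour of generation greater than $\ell$.

\step3 (No fingers or cracks). Fix $k\le\ell$ and $\rho>0$. We claim that eventually all
contours of generation $k$ lie within distance $\rho N$ of $N\partial U_k$. Suppose that
one of them, $\gamma$, has an edge $e$ which is farther away, and put
$s=\min(\rho,\epsilon_0)/6$. The concentric squares of sites around $e$ with sides
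between $2sN$ and $4sN$ all lie on one side of $N\partial U_k$. Let $Y$ be the set of
their sites at which $NU_k^N$ and $NU_k$ disagree. Within these squares $Y$ is either
$NU_k^N$ or its complement, and $|Y|=o(N^2)$. So one of the squares, $T$, has only $o(N)$
sites of $Y$ on its boundary.

The boundary of $Y\cap T$ then consists of edges of contours of generation $k$, and of
$o(N)$ other edges. Orient it in agreement with these contours. Its connected component
through $e$ is traced by a closed walk $\eta$ in $E_N$ which repeats no edge. Let $L$ be
the length of $\eta$. By \eqref{eq:fat}, $\gamma$ leaves $T$, so $\eta$ contains an arc
of $\gamma$ from $e$ to the boundary of $T$. Thus $sN/2\le L\le KN+o(N)$. Since $\eta$
stays in $T$, we have $\alpha(\eta)\le5sNL\le\epsilon_0NL$. But
$|\phi-\eta|\le|\phi|-L+o(N)$, which contradicts \eqref{eq:peierls}.

\step4 (One contour in each generation). Let $\rho$ be small. The points of $U_k$ at
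distance greater than $\rho$ from $\partial U_k$ form a convex set $V$. By Step~3,
eventually $NV$ meets no contour of generation $k$, while it does meet $NU_k^N$. So it
lies inside one such contour, $\Gamma_k$. Any other one would have rescaled area at most
$|U_k^N|-|V|<\epsilon_0^2$, which \eqref{eq:fat} forbids.

Finally, every disc of radius $\rho$ centred on $\partial U_k$ meets both $U_k$ and its
complement in areas bounded away from zero. Eventually it meets both $U_k^N$ and its
complement, and so it meets $\frac1N\Gamma_k$. Together with Step~3, this gives
$\dH(\frac1N\Gamma_k,\partial U_k)\to0$. \qed

\section{Interacting level lines}\label{sec:swap}

We prove Theorem~\ref{thm:B} by induction on the even number $n=n(\zeta)$. The case $n=0$
is trivial. If $n=2$, the extensions of $\zeta$ correspond to the flows on $E_Q$ from
some vertex $x$ to some vertex $y$, and $d(\zeta)=y-x$. By Lemma~\ref{lem:ginibre}(i) and
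\eqref{eq:tau},
\[
Z_Q(\zeta)/Z_Q(0)=G_{E_Q}(x,y)\le G(y-x)\le e^{-\taub(d(\zeta))}.
\]
For $n\ge4$ we use the following lemma.

\begin{lemma}\label{lem:swap}
If $n=n(\zeta)\ge4$, there are non-constant $\zeta_1,\zeta_2$ such that
$\zeta_1+\zeta_2=\zeta$, $n(\zeta_1)+n(\zeta_2)=n$, and
\[
Z_Q(\zeta)Z_Q(0)\le2^{n+1}Z_Q(\zeta_1)Z_Q(\zeta_2).
\]
\end{lemma}

Both $n_i=n(\zeta_i)$ are at least $2$, so $n+1+n_1^2+n_2^2\le n^2$. Also
$\taub(d(\zeta))\le\taub(d(\zeta_1))+\taub(d(\zeta_2))$. Dividing by $Z_Q(0)^2$ therefore
completes the induction.

\begin{proof}[Proof of Lemma~\ref{lem:swap}]
Consider triples $(h,h',\sfm)$, where $h,h':Q\to\bbZ$ and $\sfm$ is an integer function on
the bonds of $Q$. We require that $\sfm=|\nabla\zeta|$ on the bonds of $\partial Q$, and
that on every bond
\begin{equation}\label{eq:cap}
|\nabla h|+|\nabla h'|=\max\big(|\nabla(h+h')|,|\nabla(h-h')|\big)\le\sfm .
\end{equation}
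Give a triple the weight $\prod_{xy\text{ inner}}(1-t)t^{\sfm_{xy}}$. Summing over $\sfm$
shows that the triples with boundary values $(\zeta_1,\zeta_2)$, if there are any, have
total weight $Z_Q(\zeta_1)Z_Q(\zeta_2)$.

\step1 (The swap). Put $H=h-h'$. For $k\in\bbZ$, call a bond $xy$ \emph{$k$-rigid} if
\[
|H(x)-k|+|H(y)-k|>\sfm_{xy}.
\]
Since $|H(x)-H(y)|\le\sfm_{xy}$, the function $H-k$ has the same strict sign at both ends
of such a bond. Fix a site $x$, and replace $(h,h')$ by $(h'+k,h-k)$ on the cluster of
$x$ formed by the $k$-rigid bonds. This preserves $h+h'$, and changes the sign of $H-k$
on the cluster. So $|\nabla H|$ can change only on the bonds leaving the cluster. These
are not rigid, hence \eqref{eq:cap} still holds. The rigid bonds are unchanged, and the
swap is a weight preserving involution.

\step2 (Separated sites). Let $x,y\in\partial Q$ satisfy $\zeta(x)\ne k$ and
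$\zeta(y)\ne k$. Let $\mathcal A(k,x,y)$ be the set of triples with boundary values
$(\zeta,0)$ in which no $k$-rigid path joins $x$ to $y$. After the swap at $x$, such a
triple has boundary values $(\zeta_1,\zeta_2)$ with $\zeta_1+\zeta_2=\zeta$. By
\eqref{eq:cap}, $|\nabla\zeta_1|+|\nabla\zeta_2|=|\nabla\zeta|$ along $\partial Q$. Both
functions are non-constant, because
\[
\zeta_1(x)=k\ne\zeta(y)=\zeta_1(y),\qquad\zeta_2(x)=\zeta(x)-k\ne0=\zeta_2(y).
\]
On each bond $\nabla\zeta_2$ lies between $0$ and $\nabla\zeta$, so at most $2^n$ pairs
$(\zeta_1,\zeta_2)$ occur. Thus $\mathcal A(k,x,y)$ has weight at most
$2^n\max Z_Q(\zeta_1)Z_Q(\zeta_2)$, with the maximum over the pairs allowed in the lemma.

\step3 (Some sites are separated). It remains to cover all triples with boundary values
$(\zeta,0)$ by two such sets. If $\zeta(x)>k>\zeta(y)$ for some $k,x,y$, then
$\mathcal A(k,x,y)$ contains them all, since $H-k$ has opposite signs at $x$ and $y$.

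Otherwise, after adding a constant, $\zeta$ takes only the values $0$ and $1$. As
$n\ge4$, there are sites $x,x',y,y'$ in this cyclic order at which $\zeta$ equals
$1,0,1,0$. We have $H\ge1$ along a $0$-rigid path from $x$ to $y$, and $H\le0$ along a
$1$-rigid path from $x'$ to $y'$. By planarity two such paths would share a site, so they
cannot both exist. Hence $\mathcal A(0,x,y)$ and $\mathcal A(1,x',y')$ form the required
cover.
\end{proof}

\appendix
\section{The two definitions of surface tension}

This appendix serves only to match our statement with that of \cite{IS}. There $\taub$ is
the decay rate of a sum over the portions $\gamma$ of level lines which join $x$ to $y$.
The weight of $\gamma$, written as a cluster expansion, is $t^{|\gamma|}$ times the
infinite volume probability that all contours are compatible with $\gamma$. So that sum
is the limit, over large squares $E$, of $\tilde Z_E(x,y)/Z_E$. Here $\tilde Z_E(x,y)$ is
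the total weight of the compatible pairs $(\gamma,\Gamma)$ in $E$, where $\Gamma$ is a
family of closed contours. We show that for distant $x$ and $y$,
\[
\tfrac12Z_E(x,y)\le\tilde Z_E(x,y)\le8Z_E(x,y),
\]
so that the two decay rates agree.

Draw a flow from $x$ to $y$ as $|\phi(e)|$ parallel arrows along each edge. Around every
vertex other than $x$ and $y$ the flow has a local height function. Its level lines join
the arrows into non-crossing \emph{strands}.

A pair $(\gamma,\Gamma)$ adds up to a flow from $x$ to $y$ of the same weight. Erasing a
contour shows that the pairs in which $\Gamma$ avoids $x$ and $y$ carry at least half of
$\tilde Z_E(x,y)$. For these pairs, $\Gamma$ consists of the closed strands avoiding $x$
and $y$. The remaining arrows determine $\gamma$ up to two choices at each end point.
This gives the upper bound.

Conversely, say that a flow \emph{spirals} if it contains a directed walk of $n\ge3$
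arrows which starts within distance $n$ of $x$ or $y$, and whose ends are at
$\ell^1$-distance at most $2$. Replacing this walk by a shortest path lowers the mass by
at least $n/2$. So the spiralling flows carry at most a fraction
$\sum_{n\ge3}2(2n+1)^24^nt^{n/2}<1/2$ of $Z_E(x,y)$.

In a flow which does not spiral, no directed cycle passes through $x$ or $y$. So a single
arrow touches each of them, one strand joins them, and the other strands are closed.
Continue the height function along a strand, on the four sites around each of its
vertices other than $x$ and $y$. Suppose that a site received two different values. The
arc between the two visits, closed up through that site, would then wind around $x$ or
$y$, and the flow would spiral. So the height is single-valued along each strand. The
closed strands are therefore contours, and the open one is a portion of a level line.
They form a compatible pair of the same weight as the flow, which gives the lower bound.

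\end{document}
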